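\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\op}{op}

\begin{document}
\title{The Connectivity Radius of Coupled XORSAT Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $K$-XORSAT formula is a system of linear Boolean equations with $K$
variables per equation. Its connectivity radius is the least $d$ such that any
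two solutions are joined by a path of solutions that changes at most $d$
variables per step. Consider a spatially coupled random formula with $L$
positions of $n$ variables each, below its peeling threshold. Hassani, Macris
and Urbanke bounded its radius by $(e^L\log n)^B$. For uncoupled formulae,
Achlioptas and Molloy placed the radius between the orders
$\log n/\log\log n$ and $\log n$.

We show that for $K\ge3$ and every fixed $L$, the uncoupled case included, the
exact order is $\log n/(K-1)^{\log^* n}$, where $\log^*$ is the iterated
logarithm. We then let $L$ grow. Between the uncoupled and the coupled
thresholds the radius is multiplied by $e^{\Theta(L)}$ until it reaches order
$n$. Once $L$ exceeds a constant times $\log n$, the solution space again
consists of exponentially many clusters at mutual distance $\Omega(n)$.
\end{abstract}

\section{Introduction}
In a spatially coupled model, copies of a sparse random graph are arranged
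along a line and neighboring copies are interconnected. The two ends of the
chain are less constrained than its interior, and a message passing algorithm
can work its way inwards from them. Kudekar, Richardson and Urbanke \cite{KRU}
proved for codes that this raises the threshold of the algorithm to that of
optimal decoding. The same effect, threshold saturation, occurs in constraint
satisfaction \cite{csp} and in hashing \cite{Wal}.

Random XORSAT is a convenient place to ask what coupling does to the
solutions themselves. Without coupling, the solutions form one well connected
cluster as long as the peeling algorithm succeeds, and they split into distant
clusters when it fails \cite{MRZ,IKKM,AM}. Hassani, Macris and Urbanke
\cite{HMU} showed, with a sketch of proof, that coupling reconnects these
clusters. For a chain of $L$ positions with $n$ variables each, they found that
steps of size $(e^L\log n)^B$ suffice, where $B$ is an unspecified constant.

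This leaves two questions. What is the true dependence on $n$? And is the
exponential dependence on $L$ real? We answer the first up to a constant
factor: the necessary and sufficient step size is
$\log n/(K-1)^{\log^*n}$. To our knowledge this is new even without coupling,
where it improves both the upper and the lower bound of \cite{AM}. The answer
to the second question is yes. Moreover, coupling reconnects the clusters only
in short chains, and they reappear at lengths of order $\log n$.

The rest of this section fixes notation and recalls the uncoupled picture.
Section~\ref{cou} defines the coupled ensemble. The results are stated in
Section~\ref{sol} and proved in Sections~\ref{piv}--\ref{long}.
Section~\ref{pic} explains them informally.

\subsection{XORSAT Formulae: Basic Setting}
Throughout, $K\ge3$ is fixed. Each clause of a formula has $K$ \emph{sockets},
and each socket is joined by an edge to a variable. This defines a bipartite
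graph $G$. Degrees count edges, and a double edge counts as a cycle. We write
$\partial v$ for the set of clauses that contain the variable $v$. The formula
is the system $\HH\underline x=\underline b$ over $\mathbb F_2$, where
$H_{a,v}$ is the parity of the number of edges between $a$ and $v$. In the
uncoupled ensemble there are $n$ variables and $m=\lfloor\alpha n\rfloor$
clauses, and the sockets choose their variables uniformly and independently.
We put
\[
 r=K-1,\qquad \lambda=\alpha K .
\]

A nonempty solution set is a translate of $\ker\HH$. As in \cite{HMU,AM}, we
therefore describe the case $\underline b=\underline0$. Let $Z_d$ be the span of
the kernel vectors of Hamming weight at most $d$. Two solutions are joined by a
path of solutions with steps of size at most $d$ exactly when their difference
lies in $Z_d$. We call the cosets of $Z_d$ in $\ker\HH$ the
\emph{$d$-clusters}. Distinct $d$-clusters are at distance greater than $d$.
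The \emph{connectivity radius} is
\[
 \rho=\min\{d: Z_d=\ker\HH\}.
\]
Equivalently, $\rho$ is the least $d$ for which the kernel has a basis of
vectors of weight at most $d$.

Logarithms are natural. Let $\tow(0)=1$ and $\tow(j+1)=e^{\tow(j)}$, and let
$\log^*n$ be the least $j$ with $\tow(j)\ge n$. Our results involve the scale
\begin{equation}\label{ell}
 \ell(n)=\frac{\log n}{(K-1)^{\log^*n}} .
\end{equation}
It is $o(\log n)$, but it grows faster than $\log n/\log\log n$. An event holds
with high probability (w.h.p.) if its probability tends to one as $n\to\infty$.

\subsection{Peeling and Density Evolution}\label{peel}
Let $\cC_0$ be the set of all clauses. A round of peeling obtains $\cC_{t+1}$
from $\cC_t$ by deleting every clause that contains a variable of degree one in
$\cC_t$. Let $\cV_t$ be the set of variables of positive degree in $\cC_t$.
Every assignment to $\cV_t$ that satisfies $\cC_t$ extends to a solution of the
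whole formula. Indeed, we can restore the deleted clauses in reverse order and
satisfy each with a variable that caused its deletion. The clauses that are
never deleted form the $2$-core.

Density evolution for the uncoupled ensemble iterates the map
$f(x)=1-e^{-\lambda x^r}$ from $x=1$. With $y=\lambda x^r$, its positive fixed
points correspond to the solutions of $\lambda=y/(1-e^{-y})^r$. The right side
has logarithmic derivative $y^{-1}(1-ry/(e^y-1))$, so it first decreases and
then increases. Its minimum is $K\alpha_d$, where $\alpha_d$ is the peeling
threshold. For $\alpha>\alpha_d$, let $x_*$ be the largest fixed point and let
$\nu=\lambda x_*^r$. Since $\nu$ lies on the increasing branch,
\begin{equation}\label{stable}
 f'(x_*)=\frac{r\nu e^{-\nu}}{x_*}=\frac{r\nu}{e^\nu-1}<1 .
\end{equation}
The numbers of variables and clauses in the $2$-core, divided by $n$, tend to
\[
 V_*=1-(1+\nu)e^{-\nu}\qquad\text{and}\qquad C_*=\nu x_*/K .
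\]

\subsection{Phase Transitions and Connectivity}
The difference $\Sigma=V_*-C_*$ is positive on the interval
$(\alpha_d,\alpha_s)$, where $\alpha_s$ is the satisfiability threshold
\cite{DM,PS}. On this interval the uncoupled formula has $2^{(\Sigma+o(1))n}$
clusters at linear distance from each other \cite{MRZ,IKKM,AM}.

For $\alpha<\alpha_d$, Ibrahimi, Kanoria, Kraning and Montanari \cite{IKKM}
proved that $\rho\le(\log n)^B$ w.h.p. Their argument is the one adapted in
\cite{HMU}. Independently, Achlioptas and Molloy \cite{AM} proved that w.h.p.
\begin{equation}\label{AMb}
 \Omega(\log n/\log\log n)\le\rho\le O(\log n).
\end{equation}
Their lower bound comes from variables of large degree. Their upper bound comes
from the number of deletions needed to peel a given variable. Gao and Molloy
\cite{GM} later studied the window $\alpha=\alpha_d+o(1)$. We know of no
improvement of \eqref{AMb}, and of no improvement of the bound of \cite{HMU}
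for coupled formulae.

\section{The Coupled Ensemble}\label{cou}
We use the ensemble of \cite{HMU}, with length $L$ and window $w\le L$. There
are $n$ variables at each position $z\in\{0,\dots,L-1\}$ and
$m=\lfloor\alpha n\rfloor$ clauses at each position $i\in\{0,\dots,L-w\}$. Each
socket of a clause at $i$ independently chooses one of the $nw$ variables in the
window $\{i,\dots,i+w-1\}$, uniformly at random. We write $i\sim z$ if $i$ is a
clause position whose window contains $z$. The case $L=w=1$ is the uncoupled
ensemble. The parameters $K,\alpha,w$ are always fixed, while $L$ may depend
on $n$.

Around a variable at position $z$, the graph resembles the following random
tree $\cT_z$. The root is a variable at $z$. A variable at $z'$ has a Poisson
number of child clauses, of mean $\lambda/w$, at each position $i\sim z'$. A
clause at $i$ has $r$ child variables, with positions uniform in its window.
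All choices are independent. In trees and graphs alike, two variables of one
clause are at distance one.

If we flip a variable of the tree, we must repair each of its child clauses by
flipping one of that clause's children. This leads to the recursion for minimal
rearrangements of Montanari and Semerjian \cite{MS,Sem},
\begin{equation}\label{W}
 W^{t+1}(u)=1+\sum_{a\text{ child of }u}\ \min_{u'\text{ child of }a}W^t(u').
\end{equation}
We use two initial conditions. Starting from $W^0=\infty$, we get the least
number of flips in a repair that ends at depth less than $t$. It is
nonincreasing in $t$. Starting from the value $1$, we get a quantity $\tW^t$.
This is the least number of flips when flips at depth $t$ need no further
repair, and it is nondecreasing in $t$. We write $W_z^t$ and $\tW_z^t$ for the
values at the root of $\cT_z$.

\subsection{Threshold Saturation}
The probabilities $x_z^t=\PP(W_z^t=\infty)$ obey coupled density
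evolution.\footnote{The recursion displayed in \cite{HMU} nests the window
averages in a different order. We use the form that is exact for the ensemble.}
That is, $x^0_z=1$ and $x^{t+1}=F_\alpha(x^t)$, where
\begin{equation}\label{DE}
 F_\alpha(x)_z=1-e^{-\lambda g_z(x)},\qquad
 g_z(x)=\frac1w\sum_{i\sim z}\bar x_i^{\,r},\qquad
 \bar x_i=\frac1w\sum_{k=0}^{w-1}x_{i+k}.
\end{equation}
The map $F_\alpha(x)$ is monotone in $x$ and in $\alpha$. The coupled peeling
threshold $\alpha_{d,L,w}$ is the supremum of the densities for which
$x^t\to0$. Let $\alpha_{d,w}=\inf_L\alpha_{d,L,w}$. Threshold saturation states
that each $\alpha<\alpha_s$ satisfies $\alpha<\alpha_{d,w}$ for all large $w$;
see \cite{HMU} and \cite[Theorem~1]{YJNP}. Our proofs do not use this fact. It
shows that Theorem~\ref{grow} below applies to every
$\alpha\in(\alpha_d,\alpha_s)$ once $w$ is large.

We do need to know that \eqref{DE} becomes small within $O(L)$ iterations. This
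is usually derived from the motion of the decoding wave \cite{wave}. Here is a
direct proof.

\begin{lemma}\label{speed}
Let $\alpha<\alpha'<\alpha_{d,L,w}$, let $\lambda'=\alpha'K$, and let
$0<\eta\le2(\lambda'-\lambda)/(r\lambda')^2$. At density $\alpha$ we have
$\max_zx_z^t\le\eta$ for all $t\ge2L/\eta$.
\end{lemma}
\begin{IEEEproof}
Each $x_z^t$ is nonincreasing in $t$, and their sum starts at $L$. So at some
time $\tau\le2L/\eta$ the vector $x=x^\tau$ satisfies
$F_\alpha(x)_z\ge x_z-\eta/2$ for all $z$. Put $u_z=\max\{x_z-\eta,0\}$. Fix $z$
and write $g=g_z(x)\le1$. Convexity and H\"older's inequality give
\[
 g_z(u)\ge g-\frac{r\eta}{w}\sum_{i\sim z}\bar x_i^{\,r-1}
 \ge g-r\eta\,g^{(r-1)/r}\ge g-r\eta\sqrt g .
\]
Minimizing a quadratic in $\sqrt g$, we obtain
\[
 \lambda'g_z(u)-\lambda g\ge(\lambda'-\lambda)g-r\lambda'\eta\sqrt g
 \ge-\frac{(r\lambda'\eta)^2}{4(\lambda'-\lambda)}\ge-\frac\eta2 .
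\]
Hence $F_{\alpha'}(u)_z\ge F_\alpha(x)_z-\eta/2\ge x_z-\eta$, and so
$F_{\alpha'}(u)\ge u$. By monotonicity, $u$ lies below every iterate of density
evolution at $\alpha'$. These iterates tend to zero, so $u=0$.
\end{IEEEproof}

\subsection{The Set of Solutions}\label{sol}
We start with a chain of fixed length, which is the setting of \cite{HMU}.

\begin{theorem}\label{fixed}
Fix $K\ge3$, $L\ge w\ge1$ and $0<\alpha<\alpha_{d,L,w}$. There are constants
$c,B>0$ such that w.h.p. the formula is satisfiable for every $\underline b$ and
\[
 c\,\frac{\log n}{(K-1)^{\log^*n}}\ \le\ \rho\ \le\
 B\,\frac{\log n}{(K-1)^{\log^*n}} .
\]
\end{theorem}

For $L=w=1$ this closes the gap in \eqref{AMb} and shows that neither side was
tight. The conclusion is the same if clauses must be distinct and have distinct
variables, since this event has probability bounded away from zero. The next
theorem gives the dependence on the length.

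\begin{theorem}\label{grow}
Fix $K\ge3$, $w$ and $\alpha_d<\alpha<\min\{\alpha_{d,w},\alpha_s\}$. There are
constants $c,B>0$, depending only on $K,\alpha,w$, such that for every sequence
$L=L(n)\ge w$, w.h.p.
\[
 c\min\{e^{cL}\ell(n),\,n\}\ \le\ \rho\ \le\ e^{BL}\ell(n).
\]
\end{theorem}

Thus polylogarithmic steps suffice if and only if $L=O(\log\log n)$, and steps
of size $n^{o(1)}$ suffice if and only if $L=o(\log n)$. For longer chains we
can also count clusters.

\begin{theorem}\label{shatter}
Fix $K\ge3$, $w$ and $\alpha\in(\alpha_d,\alpha_s)$. There are constants $c,B>0$
such that, if $L\ge B\log n$, then w.h.p. the number of $cn$-clusters is at
least $2^{\Sigma nL/2}$. If $L/\log n\to\infty$, then w.h.p. it is at least
$2^{(\Sigma-o(1))nL}$.
\end{theorem}

The last exponent is the one of $L$ independent uncoupled formulae. The theorem
holds for every fixed window, and in particular at densities below the coupled
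threshold.

The proofs have four parts. We first construct a basis whose weights are
governed by \eqref{W}. We then estimate the tail of \eqref{W} on the tree and
transfer the estimate to the graph. This covers $L\le c_0\log n$ for a small
constant $c_0$. Longer chains require a separate expansion argument.

\subsection{A Sparse Basis from Cheapest Pivots}\label{piv}
As in \cite{IKKM,AM,HMU}, the basis comes from back substitution. The
difference is that each clause is solved for its cheapest variable, and that we
count only the variables that are flipped.

Define costs $\mu(a)\in\{1,2,\dots,\infty\}$ by iterating
\begin{equation}\label{mu}
 \mu(a)=\min_u\Big\{1+\sum_{a'\in\partial u\setminus\{a\}}\mu(a')\Big\}
\end{equation}
from $\mu\equiv\infty$. The minimum is over the variables that occur exactly
once in $a$, and an empty minimum is $\infty$. The iterates are nonincreasing,
so they stabilize at a solution of \eqref{mu}. This is a shortest derivation
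problem of the kind studied by Knuth \cite{Knu}. Put
\[
 \Phi(v)=1+\sum_{a\in\partial v}\mu(a).
\]

\begin{lemma}\label{basis}
If every $\Phi(v)$ is finite, then $\HH$ has full row rank and
$\rho\le\max_v\Phi(v)$.
\end{lemma}
\begin{IEEEproof}
All costs are finite. For each clause $a$ choose a minimizer $\pi(a)$ in
\eqref{mu}, and call it the pivot of $a$. Every other clause containing $\pi(a)$
has strictly smaller cost than $a$. In particular, distinct clauses have
distinct pivots. Writing $\mathbf 1_u$ for a unit vector, define in order of
increasing cost
\[
 \underline e_a=\mathbf 1_{\pi(a)}+\sum_{a'\ne a}H_{a',\pi(a)}\,\underline e_{a'} .
\]
By induction, $\HH\underline e_a=\mathbf 1_a$, the support of $\underline e_a$
consists of pivots, and its weight is at most $\mu(a)$. So $\HH$ has full row
rank. For each non-pivot $v$, the vector
$\mathbf 1_v+\sum_aH_{a,v}\underline e_a$ lies in the kernel and has weight at
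most $\Phi(v)$. These vectors are independent, because $v$ is the only non-pivot
in the support of its vector. Their number is $\dim\ker\HH$.
\end{IEEEproof}

\subsection{The Cost of a Flip on the Tree}
The next lemma is the source of the iterated logarithm. The minimum in
\eqref{W} multiplies the rate of an exponential tail by $r$. The Poisson sum
nearly preserves the rate, but it exponentiates the prefactor. This trade can
be repeated about $\log^*n$ times before the prefactor reaches $n$.

\begin{lemma}\label{up}
Fix $0<\alpha<\alpha'$. There is $B_1\ge1$ such that the following holds for all
large $n$, uniformly in $L$ and $z$. If $\alpha'<\alpha_{d,L,w}$ and
$T\ge B_1(L+\log\log n)$, then at density $\alpha$
\[
 \PP\big(W_z^T>e^{B_1L}\ell(n)\big)\le n^{-4}.
\]
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: the typical scale.} Put $\beta_0=3+8\lambda$ and
$\delta=e^{-3\beta_0}$, and note that $2\lambda\sqrt\delta\le1$. By
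Lemma~\ref{speed} there is $t_0=O(L)$ with $\PP(W_z^{t_0}=\infty)\le\delta/2$
for all $z$. When $W_z^{t_0}$ is finite, it is at most the number of variables
within depth $t_0$. This number has mean at most $(1+\lambda r)^{t_0}$. Let
\[
 A=2\delta^{-1}(1+\lambda r)^{t_0}=e^{O(L)},\qquad
 Q_t(s)=\max_z\PP(W_z^t>As).
\]
Markov's inequality and monotonicity in $t$ give
\begin{equation}\label{apriori}
 Q_t(s)\le\delta\qquad\text{for } s\ge1,\ t\ge t_0 .
\end{equation}

\emph{Step 2: one level of the recursion.} Say that the triple
$(\theta,\beta,\epsilon)$ \emph{holds at time $t$} if
\[
 Q_t(s)\le\max\{e^{\beta-\theta s},\epsilon\}\qquad\text{for all } s\ge0 .
\]
Suppose it does, with $\theta,\beta>0$ and $0<\epsilon\le\delta$. Define $\sigma$
by $e^{\beta-\theta\sigma}=\epsilon$. We claim that for every $\theta'>0$,
\begin{equation}\label{step}
 (\theta',\ 1+\theta'+\lambda I,\ \epsilon^{3/2})\ \text{ holds at time } t+1,
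 \qquad\text{where } I=\int_0^\sigma\theta'e^{\theta'u}Q_t(u)^r\,du .
\end{equation}
Consider the minima in \eqref{W} for the child clauses of the root, divided by
$A$. They form a Poisson point process on $(0,\infty]$, in which the mean number
of points above $u$ is at most $\lambda Q_t(u)^r$. Some point exceeds $\sigma$
with probability at most $\lambda\epsilon^2\le\epsilon^{3/2}/2$. Otherwise
$W_z^{t+1}/A\le1+S$, where $S$ is the sum of the points truncated at $\sigma$.
The exponential formula for Poisson sums gives
$\EE e^{\theta'S}\le e^{\lambda I}$. Therefore
\[
 Q_{t+1}(s)\le e^{\theta'+\lambda I-\theta's}+\epsilon^{3/2}/2 .
\]
A sum of two terms is at most twice the larger one, and \eqref{step} follows.

\emph{Step 3: an exponential tail.} By \eqref{apriori}, $(2,\beta_0,\delta)$
holds at time $t_0$. Suppose that $(2,\beta_0,\epsilon)$ holds at a time
$t\ge t_0$, with $\epsilon\le\delta$. For $1\le u\le\sigma$ we then have
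\[
 Q_t(u)^r\le Q_t(u)^{1/2}\,Q_t(u)^{3/2}\le\delta^{1/2}e^{3\beta_0/2-3u}=e^{-3u}.
\]
With $\theta'=2$ this gives $I\le e^2-1+2/e<8$. So
$(2,\beta_0,\epsilon^{3/2})$ holds at time $t+1$. Consequently
$(2,\beta_0,n^{-4})$ holds at time $t_1=t_0+\lceil3\log\log n\rceil$.

\emph{Step 4: raising the rate.} Put $\theta_0=2$ and
\[
 \theta_{j+1}=r\theta_j-1,\qquad
 \beta_{j+1}=1+\theta_{j+1}\big(1+\lambda e^{r\beta_j}\big).
\]
Suppose that $(\theta_j,\beta_j,n^{-4})$ holds at time $t_1+j$. The choice
$\theta'=\theta_{j+1}$ gives
$I\le\theta_{j+1}e^{r\beta_j}\int_0^\infty e^{-u}du$. By \eqref{step} and
induction, $(\theta_j,\beta_j,n^{-4})$ holds at time $t_1+j$ for all $j$.

By induction $\theta_j\ge r^j+1$. Also $\theta_j\le\beta_j$, so
$\beta_{j+1}\le e^{\kappa\beta_j}$ for a constant
$\kappa=\kappa(K,\alpha)\ge1$. It follows that
$2\kappa\beta_{j+1}\le e^{2\kappa\beta_j}$, and hence
$\beta_j\le\tow(j+j_0)$ for a constant $j_0$. Take $j=\log^*n-j_0-2$. Then
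$\beta_j\le\log n$. For $s=5r^{-j}\log n=5r^{j_0+2}\ell(n)$ we obtain
$Q_{t_1+j}(s)\le n^{-4}$. Since $t_1+j=O(L+\log\log n)$ and $A=e^{O(L)}$, the
lemma follows.
\end{IEEEproof}

For the converse we exhibit a tree whose degrees grow like a tower as we move
towards the root.

\begin{lemma}\label{low}
Fix $\alpha>0$ and let $z=\lfloor L/2\rfloor$. There is $c=c(K,\alpha,w)>0$ such
that for all large $n$, uniformly in $L$, and for all $T\ge L+\log^*n$,
\[
 \PP\big(\tW_z^T\ge c\,\ell(n)\big)\ge n^{-1/10}.
\]
If $\alpha>\alpha_d$, the same holds with $c\,e^{cL}\ell(n)$ in place of
$c\,\ell(n)$.
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: the typical scale.} We first find $D\le L$, $A\ge1$ and a constant
$p_0>0$ with
\begin{equation}\label{seed}
 \PP(\tW_z^D\ge A)\ge p_0 .
\end{equation}
For the first claim take $D=0$ and $A=p_0=1$.

Now let $\alpha>\alpha_d$, and consider the uncoupled tree. By \eqref{stable}
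there is $p_0\in(0,x_*)$ from which the iterates of $f$ converge to $x_*$. Mark
the variables at depth $j$ independently with probability $p_0$. Give value $1$
to those that are marked and $0$ to the others. Propagate these values to the
root by \eqref{W} with the additive $1$ omitted, and call the result $M_j$. Let
$y_j=\PP(M_j\ge1)$ and $u_j=\PP(M_j=1)$. Then $y_{j+1}=f(y_j)$, so $y_j\to x_*$.
The root has value $1$ when one child clause contributes $1$ and all others
contribute $0$. Thus
\[
 u_{j+1}=\lambda\big(y_j^r-(y_j-u_j)^r\big)e^{-\lambda y_j^r}\le f'(y_j)\,u_j .
\]
By \eqref{stable}, $u_j\to0$. So $\PP(M_q\ge2)\ge p_0$ for some constant $q$.

Suppose that $\PP(\tW^t\ge s)\ge p_0$, and mark the variables at depth $q$ that
have $\tW^t\ge s$. Then $\tW^{t+q}\ge sM_q$ at the root. Since $M_q$ is monotone
in the marks, $\PP(\tW^{t+q}\ge2s)\ge p_0$. It follows that
$\PP(\tW^{qk}\ge2^k)\ge p_0$ for all $k$.

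Let $D=\max\{0,\lfloor L/(2w)\rfloor-1\}$. The variables of $\cT_z$ at depth
less than $D$ have positions in $[w-1,L-w]$, where the mean number of child
clauses is $\lambda$. So, with positions ignored, $\cT_z$ has the uncoupled law
up to depth $D$. This proves \eqref{seed} with $A=2^{\lfloor D/q\rfloor}$, which
is at least $c'e^{c'L}$ for a constant $c'>0$.

\emph{Step 2: the tower.} Let $h=\lceil\varepsilon\ell(n)\rceil$, where
$\varepsilon>0$ is a small constant. Put $h_0=1$ and
\[
 k_j=\min\{3^{h_{j-1}},\lceil h/h_{j-1}\rceil\},\qquad h_j=k_jh_{j-1}.
\]
Stop at the first $J$ with $h_J\ge h$. Then $h_J\le2h$. For $j<J$ we have
$\tow(j)\le h_j<n$, so $J\le\log^*n$.

Let $\kappa=\lambda w^{-K}$. We claim that
\[
 \PP(\tW_z^{D+j}\ge Ah_j)\ge p_j,\qquad\text{where }
 p_j=e^{-\kappa}\big(\kappa p_{j-1}^r/k_j\big)^{k_j}\text{ for } j\ge1 .
\]
Fix a clause position $i\sim z$. Count the child clauses of the root at $i$ whose
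$r$ children all have position $z$ and satisfy $\tW^{D+j-1}\ge Ah_{j-1}$. This
count is Poisson, and by induction its mean is at least $\kappa p_{j-1}^r$. So it
is at least $k_j$ with probability at least $p_j$, which proves the claim.

The numbers $\psi_j=-h_j^{-1}\log p_j$ satisfy
\[
 \psi_j=r\psi_{j-1}+\frac{\log k_j-\log\kappa}{h_{j-1}}+\frac{\kappa}{h_j}
 \le r\psi_{j-1}+\log3+|\log\kappa|+\kappa .
\]
Hence $\psi_J=O(r^{\log^*n})$ and $-\log p_J\le2h\psi_J=O(\varepsilon\log n)$,
with implied constants independent of $\varepsilon$ and $L$. For small
$\varepsilon$ we get $\PP(\tW_z^{D+J}\ge Ah)\ge n^{-1/10}$. Since $D+J\le T$,
both claims follow.
\end{IEEEproof}

\subsection{From the Tree to the Formula}
The neighborhood $\cN_T(v)$ consists of $v$ and of all clauses that contain a
variable at distance less than $T$ from $v$, with all their edges and variables.
Its size is its number of nodes. The next lemma collects standard facts. We
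include the proof because we need a relative error bound that applies to rare
events.

\begin{lemma}\label{local}
There is $c_1>0$ such that the following hold for $T\le c_1\log n$, uniformly in
$L$ and in the variable $v$, whose position we call $z$. They also hold after
one prescribed clause is deleted.
\begin{itemize}
\item[(i)] The size of $\cN_T(v)$ exceeds $n^{1/10}$ with probability at most
$n^{-10}$. The same is true of $\cT_z$ cut at depth $T$.
\item[(ii)] $\cN_T(v)$ has more than one cycle with probability $O(n^{-8/5})$.
\item[(iii)] For any set of rooted trees with positions, each of size at most
$n^{1/10}$, the probability that $\cN_T(v)$ is in the set is $1+o(1)$ times the
corresponding probability for $\cT_z$ cut at depth $T$. The $o(1)$ is uniform.
\item[(iv)] The number of variables at position $z$ whose depth-$T$ neighborhood
has a given property has variance $O(n^{6/5}\log n)$.
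\end{itemize}
\end{lemma}
\begin{IEEEproof}
(i) Suppose $\cN_t(v)$ has been revealed and has size $S_t\le n/2$. The other
clauses remain independent, and they are conditioned only to avoid the
variables at depth less than $t$. The number that join at the next level is
thus a sum of independent indicators with mean at most $2\lambda S_t$. By the
Chernoff bound, it exceeds $4\lambda S_t+11\log n$ with probability at most
$n^{-11}$. Outside these events, $S_t+\log n$ grows by at most a constant factor
per level. This gives (i) for small $c_1$. The tree is treated in the same way.

(ii) Explore one variable at a time, and reveal the other sockets of each new
clause one at a time. Each independent cycle arises from a socket that hits a
variable already seen. Until the size exceeds $n^{1/10}$ we reveal
$O(n^{1/10})$ sockets, and each makes such a hit with conditional probability
$O(n^{-9/10})$. Two hits therefore have probability $O(n^{-8/5})$.

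(iii) Order sibling clauses at the same position by their labels, and order the
children of a clause by their sockets. Let $\tau$ be a possible ordered tree.
Suppose it has $j_{z'}$ non-root variables at position $z'$, that its variable
$u$ has $k_{u,i}$ child clauses at $i$, and that it has $s_i$ variables of depth
less than $T$ in the window of $i$. Put $k_i=\sum_uk_{u,i}$. With $(n)_j$
denoting a falling factorial, the probability of obtaining $\tau$ is
\[
 \prod_{z'}\big(n-\mathbf 1\{z'=z\}\big)_{j_{z'}}\
 \prod_i\frac{(m)_{k_i}}{\prod_uk_{u,i}!}\Big(\frac{K}{(nw)^K}\Big)^{k_i}
 \Big(1-\frac{s_i}{nw}\Big)^{K(m-k_i)} .
\]
Since $\sum j_{z'}=r\sum k_i$, this equals
\[
 e^{O(|\tau|^2/n)}\prod_i
 \frac{e^{-\lambda s_i/w}(\lambda/w)^{k_i}w^{-rk_i}}{\prod_uk_{u,i}!}.
\]
The last product is the probability of $\tau$ under $\cT_z$. Deleting clauses
only lowers $m$ by a bounded amount, which affects none of these estimates.

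(iv) Call the number $X$, and let $X^a$ be its value after the clause $a$ is
resampled. The Efron--Stein inequality \cite{Ste} states that
$\mathrm{Var}\,X\le\frac12\sum_a\EE(X-X^a)^2$. Only $O(n\log n)$ clauses are
close enough to position $z$ to matter. Resampling $a$ affects only the roots
within distance $T$, in $G-a$, of its old or new variables. These variables are
independent of $G-a$. By (i), $|X-X^a|\le2Kn^{1/10}$ except with probability
$2Kn^{-10}$, and it is always at most $n$.
\end{IEEEproof}

\begin{proposition}\label{short}
Fix $0<\alpha<\alpha'$. There are $c_0,c,B>0$ such that the following holds at
density $\alpha$ whenever $L\le c_0\log n$ and $\alpha'<\alpha_{d,L,w}$. W.h.p.
$\HH$ has full row rank and $c\,\ell(n)\le\rho\le e^{BL}\ell(n)$. If
$\alpha>\alpha_d$, then also $\rho\ge c\,e^{cL}\ell(n)$ w.h.p.
\end{proposition}
\begin{IEEEproof}
Let $T=\lceil B_1(L+\log\log n)\rceil$ and $s=e^{B_1L}\ell(n)$. Choose $c_0$ so
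that $2T\le c_1\log n$ for large $n$.

\emph{Upper bound.} By Lemmas~\ref{up} and \ref{local}, the following hold
w.h.p.
\begin{itemize}
\item[(a)] Every $\cN_{2T}(v)$ has at most one cycle.
\item[(b)] In $G$, and in $G-a$ for every clause $a$, each depth-$T$
neighborhood that is a tree has $W^T\le s$ at its root.
\end{itemize}
For (b) we took a union bound over $O(n^2L^2)$ events of probability
$O(n^{-4})$. We show that (a) and (b) imply $\Phi(v)\le(K+1)s$ for all $v$.
Lemma~\ref{basis} then gives the rank and the upper bound.

Suppose first that $\cN_T(v)$ is a tree. Take an optimal repair in \eqref{W}. It
flips only variables of depth less than $T$, and all clauses of such a variable
are in the tree. Apply \eqref{mu} from the leaves of the repair upwards, testing
the minimum for each clause with its flipped child. This gives
$\Phi(v)\le W^T\le s$.

The same induction applies when the depth-$T$ neighborhood of a variable $u$ in
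$G-a$ is a tree. The only change is that each flipped variable of $a$ adds a
term $\mu(a)$. Thus, with all costs computed in $G$,
\begin{equation}\label{defect}
 1+\sum_{a'\in\partial u\setminus\{a\}}\mu(a')\le s+k\,\mu(a),
\end{equation}
where $k$ is the number of variables of $a$, other than $u$, in this tree. The
last term is absent if $k=0$.

Now suppose that $\cN_T(v)$ has a cycle, and let $a$ be a clause on it. The cycle
uses two edges of $a$. Since $K\ge3$ there is a third edge, say to the variable
$u$. By (a), this edge lies on no cycle of $\cN_{2T}(v)$. In particular, $u$
occurs once in $a$. The depth-$T$ neighborhood of $u$ in $G-a$ is contained in
$\cN_{2T}(v)$. It is therefore a tree, and it contains no other variable of $a$.
So \eqref{mu} and \eqref{defect} give $\mu(a)\le s$. The depth-$T$ neighborhood
of $v$ in $G-a$ is also a tree. Applying \eqref{defect} to it, we get
$\Phi(v)\le s+K\mu(a)\le(K+1)s$.

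\emph{Lower bound.} Let $s'$ be the relevant bound in Lemma~\ref{low}. Count the
variables $v$ at position $\lfloor L/2\rfloor$ for which $\cN_T(v)$ is a tree
with $W^T<\infty$ and $\tW^T\ge s'$ at its root. By Lemmas~\ref{up}, \ref{low}
and \ref{local}, the mean of this count is at least
\[
 (1-o(1))\,n\,(n^{-1/10}-n^{-4}-n^{-10}),
\]
and its variance is $O(n^{6/5}\log n)$. By Chebyshev's inequality, such a $v$
exists w.h.p.

Since $W^T<\infty$, a repair inside the tree gives a kernel vector that is
nonzero at $v$. So every basis of the kernel contains a vector that is nonzero at
$v$. Whenever this vector is nonzero at a variable of depth less than $T$, it is
nonzero at some child of each child clause of that variable. Its weight is
therefore at least $\tW^T\ge s'$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{fixed}]
Apply Proposition~\ref{short} with any $\alpha'\in(\alpha,\alpha_{d,L,w})$.
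\end{IEEEproof}

\subsection{Long Chains}\label{long}
In this subsection $\alpha\in(\alpha_d,\alpha_s)$. We peel for only
$t=\lceil\log\log n\rceil$ rounds, so the interior of the chain does not yet feel
the ends. We then show that a kernel vector through a typical surviving variable
must spread exponentially. The underlying fact is that paths of degree-two
variables are subcritical, by \eqref{stable}. Achlioptas and Molloy \cite{AM}
used this fact to separate the uncoupled clusters. We need a version that also
controls pieces of kernel vectors.

Let $\Delta_v$ be the degree of $v$ in $\cC_t$. At position $z$, let $n_{z,k}$ be
the number of variables with $\Delta_v=k$, and let $N_z=\sum_kk\,n_{z,k}$. Given a
sequence $\varepsilon_n\to0$, call $z$ \emph{regular} if $n_{z,k}=0$ for
$k>\log n$, if $\sum_kk^2n_{z,k}\le(\lambda+1)^2n$, and if
\[
 \frac1n\,(n_{z,0},\ n_{z,1},\ n_{z,2},\ N_z)\quad\text{is within }
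 \varepsilon_n\text{ of}\quad(1-V_*,\ 0,\ \nu^2e^{-\nu}/2,\ \nu x_*)
\]
in each coordinate.

\begin{lemma}\label{reg}
For a suitable $\varepsilon_n\to0$, each position at distance at least $w(t+2)$
from both ends is regular with probability $1-O(n^{-1/2})$, uniformly in $L$.
\end{lemma}
\begin{IEEEproof}
The degree $\Delta_v$ is determined by $\cN_{t+1}(v)$. The corresponding tree has
the uncoupled law when positions are ignored. By induction on $j$, a clause of a
tree belongs to $\cC_j$ exactly when each of its $K$ variables has $W^j=\infty$
in the branch leading away from the clause. Let $Y_j$ count the child clauses of
the root whose children all have $W^j=\infty$. The root then has degree
$Y_t\mathbf 1\{Y_{t-1}\ge2\}$ in $\cC_t$.

The variables $Y_j$ are Poisson and nonincreasing in $j$, and their means tend to
$\nu$. So $\PP(Y_t\ne Y_{t-1})\to0$. By Lemma~\ref{local}(i) and (iii),
$\Delta_v$ converges in law to $Y\mathbf 1\{Y\ge2\}$, where $Y$ is Poisson with
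mean $\nu$.

Moreover, $\Delta_v$ is at most the degree of $v$ in $G$, which is binomial with
mean at most $\lambda$. Hence $\EE\Delta_v^2\le\lambda^2+\lambda$,
$\EE\Delta_v\to\nu x_*$ and $\PP(\Delta_v>\log n)\le n^{-10}$. Finally, by
Lemma~\ref{local}(iv) and Chebyshev's inequality, all $n_{z,k}$ with
$k\le\log n$ are within $n^{9/10}$ of their means, except with probability
$O(n^{-3/5}\log^2n)$.
\end{IEEEproof}

Let $\cD$ record the set $\cC_t$, the position chosen by every socket, the
variables of all deleted clauses, and all degrees $\Delta_v$. Reassigning the
sockets of $\cC_t$, with positions and degrees preserved, does not change the
first $t$ rounds of peeling. Indeed, by induction every variable keeps its degree
in each round, and no variable of $\cV_t$ has degree one in
$\cC_0,\dots,\cC_{t-1}$. Given $\cD$, we can therefore generate $\cC_t$ as
follows. Give each variable $v$ a set of $\Delta_v$ \emph{stubs}. At each
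position, independently, match the stubs to the sockets by a uniform bijection.

A \emph{link} is a pair of stubs matched to two sockets of one clause. A
\emph{pattern} $P$ at $v$ is a set $U$ of variables containing $v$, together with
a family of disjoint links between stubs of $U$ that makes $U$ connected. Let
$\vol(P)$ be the number of stubs of $U$. Let $\op(P)$ be the number of these that
are \emph{open}, meaning that they belong to no link of $P$. Fix an interval
$\cI$ of positions. Call $P$ \emph{$\gamma$-small} if $U$ lies in $\cI$ and has at
most $\gamma^3N_z$ stubs at each position $z$.

\begin{lemma}\label{pattern}
There are $\eta,\gamma_0\in(0,1)$, depending only on $K$ and $\alpha$, such that
the following holds for each fixed $\gamma\in(0,\gamma_0]$ and all large $n$. If
$\Delta_v\ge1$ and all positions of $\cI$ are regular, then
\[
 \EE\Big[\sum_P\gamma^{2\op(P)}e^{\eta\vol(P)}\ \Big|\ \cD\Big]\le\gamma ,
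\]
where the sum is over the $\gamma$-small patterns at $v$.
\end{lemma}
\begin{IEEEproof}
Put $\phi=(1+f'(x_*))/2<1$. By regularity and \eqref{stable}, for large $n$ and
all $z\in\cI$,
\begin{equation}\label{q12}
 n_{z,1}/N_z\le\gamma^2,\qquad 2n_{z,2}/N_z\le\phi/r .
\end{equation}

We enumerate patterns by a branching search. At the start, $U=\{v\}$ and the
stubs of $v$ are \emph{active}. A step takes the first active stub $h$, in some
fixed order, and deactivates it. One branch declares $h$ open. The other
branches reveal the socket of $h$ and choose one of the at most $r$ unrevealed
sockets of the same clause. Each of them reveals the stub $h'$ matched to the
chosen socket and links $h$ to $h'$. If $h'$ is active, it is deactivated. If it
belongs to a new variable, that variable joins $U$ and its other stubs become
active. We discard the branch if $h'$ was declared open, or if $U$ is no longer
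$\gamma$-small. A branch is complete when it has no active stub.

Every $\gamma$-small pattern $P$ is produced by a complete branch. This branch
has at least $\vol(P)/2$ steps, since a step uses at most two stubs. Give a branch
the score
\[
 e^{2\eta\,(\text{number of steps})}\;
 \gamma^{2(\text{number of stubs declared open})+(\text{number of active stubs})}.
\]
The initial score is $\gamma^{\Delta_v}\le\gamma$. It thus suffices to show that a
step does not increase the expected total score.

Condition on what a branch has revealed, including the socket of $h$. A chosen
socket at a position outside $\cI$ contributes nothing. If its position is
$z\in\cI$, then $h'$ is uniform among the unrevealed stubs at $z$. There are at
least $(1-\gamma^3)N_z$ of these, and at most $\gamma^3N_z$ are active. Every step
multiplies the score by $e^{2\eta}/\gamma$. There is a further factor $\gamma^2$
if $h$ is declared open, $\gamma^{-1}$ if $h'$ is active, and $\gamma^{k-1}$ if
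$h'$ belongs to a new variable of degree $k$. We treat $k=1$, $k=2$ and $k\ge3$
separately and use \eqref{q12}. The expected total multiplier is at most
\[
 \frac{e^{2\eta}}{\gamma}\Big[\gamma^2+\frac{r}{1-\gamma^3}
 \Big(\frac{\gamma^3}{\gamma}+\gamma^2+\frac{\phi\gamma}{r}+\gamma^2\Big)\Big]
 =e^{2\eta}\Big[\gamma+\frac{\phi+3r\gamma}{1-\gamma^3}\Big].
\]
Since $\phi<1$, this is at most one for all $\gamma\le\gamma_0$ when $\eta$ and
$\gamma_0$ are small.
\end{IEEEproof}

\begin{proposition}\label{count}
There is $c_2=c_2(K,\alpha,w)\in(0,1)$ with the following property. Let
$R=\Theta(\log n)$ be an integer with $4R\le L$, and let
$d=\min\{e^{c_2R},c_2n\}$. Then w.h.p.
\[
 \dim(\ker\HH/Z_d)\ge\big(\Sigma-4R/L-o(1)\big)\,nL .
\]
\end{proposition}
\begin{IEEEproof}
Call a variable \emph{central} if its position is at distance at least $2R$ from
both ends. Fix a central $v$, and let $\cI$ consist of the positions within
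distance $R$ of its position. By Lemma~\ref{reg}, all of them are regular w.h.p.
Condition on such a $\cD$, and assume $\Delta_v\ge1$. Put
$\xi=\eta/(4\log(1/\gamma_0))$. With conditional probability $1-o(1)$, uniformly,
the following hold.
\begin{itemize}
\item[(a)] Every pattern at $v$ inside $\cI$ with $\vol(P)<t$ has $\op(P)\ge1$.
\item[(b)] Every $\gamma_0$-small pattern at $v$ with $\vol(P)\ge t$ has
$\op(P)\ge\xi\vol(P)$.
\end{itemize}
Indeed, a pattern violating (a) is $\gamma$-small for any fixed $\gamma$ and large
$n$, and it contributes at least $1$ to the sum in Lemma~\ref{pattern}. So (a)
fails with probability at most $\gamma$, and $\gamma$ is arbitrary. A pattern
violating (b) contributes at least $e^{\eta t/2}$ to the sum for
$\gamma=\gamma_0$. So (b) fails with probability at most $e^{-\eta t/2}$.

Assume (a) and (b), and let $\underline y$ be a kernel vector with $y_v=1$. Each
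clause of $\cC_t$ has an even number of sockets joined to the support of
$\underline y$. Pair them arbitrarily. Every stub of the support is now in
exactly one link. Let $U_j$ be the set of variables within $j$ links of $v$, and
let $P_j$ be $U_j$ with all the links inside it. For
$j\le J=\lfloor R/w\rfloor$, this is a pattern inside $\cI$. Its open stubs are
linked to distinct stubs of $U_{j+1}\setminus U_j$, so
\[
 \vol(P_{j+1})\ge\vol(P_j)+\op(P_j).
\]

If $P_J$ is $\gamma_0$-small, then so is every earlier $P_j$. In that case (a)
gives $\vol(P_t)\ge t$, and (b) gives $\vol(P_J)\ge(1+\xi)^{J-t}$. Degrees in
$\cI$ are at most $\log n$. So, if $c_2<w^{-1}\log(1+\xi)$ and $n$ is large, the
weight of $\underline y$ is at least
\[
 (1+\xi)^{J-t}/\log n>e^{c_2R}.
\]
If $P_J$ is not $\gamma_0$-small, then $U_J$ has more than $\gamma_0^3N_z$ stubs
at some $z\in\cI$. By the Cauchy--Schwarz inequality, the weight of
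$\underline y$ is then at least $(\gamma_0^3N_z)^2/((\lambda+1)^2n)$. This
exceeds $c_2n$ for small $c_2$. In both cases the weight exceeds $d$.

Let $\cF$ be the set of variables in $\cV_t$ at which all of $Z_d$ vanishes. We
have shown that a central variable lies in $\cV_t\setminus\cF$ with probability
$o(1)$. By Markov's inequality, w.h.p. there are $o(nL)$ such variables. In the
same way, Lemma~\ref{reg} and $t=o(L)$ show that w.h.p. all but $o(L)$ positions
are regular. Every position has $N_z\le Kwm$. Hence w.h.p.
\[
 |\cF|\ge\big(V_*-4R/L-o(1)\big)nL,\qquad
 |\cC_t|=\frac1K\sum_zN_z\le\big(C_*+o(1)\big)nL .
\]
Project onto the coordinates in $\cV_t$. By Section~\ref{peel}, the image of
$\ker\HH$ has dimension at least $|\cV_t|-|\cC_t|$. The image of $Z_d$ has
dimension at most $|\cV_t|-|\cF|$. Therefore
$\dim(\ker\HH/Z_d)\ge|\cF|-|\cC_t|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{shatter}]
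Take $R=\lceil c_2^{-1}\log n\rceil$ in Proposition~\ref{count}, so that
$d=c_2n$. The number of $d$-clusters is $2^{\dim(\ker\HH/Z_d)}$. If
$L\ge B\log n$ with $B$ large, then $4R/L\le\Sigma/3$. If $L/\log n\to\infty$,
then $4R/L\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{grow}]
Fix $\alpha'\in(\alpha,\alpha_{d,w})$. For $L\le c_0\log n$, apply
Proposition~\ref{short}. Now let $L>c_0\log n$. Then
$\rho\le nL\le e^{(1+1/c_0)L}$, which gives the upper bound. For the lower bound,
apply Proposition~\ref{count} with
\[
 R=\min\big\{\lfloor\Sigma L/12\rfloor,\ \lceil c_2^{-1}\log n\rceil\big\}.
\]
W.h.p. $Z_d\ne\ker\HH$, so $\rho>d\ge\min\{e^{2cL},cn\}$ for a constant $c>0$.
In this range $\ell(n)\le e^{cL}$ for large $n$, and the claim follows.
\end{IEEEproof}

\subsection{An Intuitive Picture of the Two Scales}\label{pic}
This subsection is informal, and the proofs do not rely on it. The radius is set
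by the variable that is hardest to flip. Call minus the logarithm of the
probability of a neighborhood its price. Among $n$ variables we see
neighborhoods of price up to about $\log n$.

A star with $k$ clauses forces $k$ flips at a price of about $\log k$ per flip.
This gives the lower bound in \eqref{AMb}. A star of small stars is cheaper. If
the small stars have $\log k$ clauses each, the price of the large degree is
spread over many flips, and what remains is about $r\log\log k$ per flip. The
factor $r$ appears because all $r$ children of a clause must be hard to flip,
although only one of them is flipped. Each further level takes one more logarithm
and adds one more factor $r$. After $\log^*k$ levels the price is about
$r^{\log^*k}$ per flip, which gives \eqref{ell}. Lemma~\ref{up} shows that no other
shape does better by more than a constant factor.

The factor $e^{\Theta(L)}$ comes from typical neighborhoods. Above $\alpha_d$, the
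interior of the chain looks locally like a formula with a $2$-core. A flip inside
this apparent core cannot be repaired nearby with few changes. It has to be
carried to an end of the chain, and it branches at a constant rate on the way.
After order $\log n$ positions it involves a positive fraction of the variables at
some position. Beyond this distance the ends no longer help, and the clusters of
the uncoupled formula return.

Our results leave three points open. We have not identified the constant in the
exponent of $e^{\Theta(L)}$. For $L\gg\log n$ we only know that $\rho$ lies
between $cn$ and $nL$. Finally, we proved satisfiability for all $\underline b$
only when $L\le c_0\log n$. For longer chains, the theorems describe the solution
set for $\underline b=\underline0$ and for every other $\underline b$ that admits a
solution.

\end{document}
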